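\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\cG}{\mathcal G}
\newcommand{\bt}{\boldsymbol\theta}
\newcommand{\eps}{\varepsilon}
\newcommand{\gap}{\operatorname{gap}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\title{Avoiding grids with restricted spacings in Ramsey theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A set $D$ of positive integers is large if van der Waerden's theorem remains true when the common difference must lie in $D$. Host, Kra, and Maass asked, in the language of topological recurrence, whether the multidimensional van der Waerden theorem can fail for a large set. We show that it can, already for squares in $\Z^2$. More generally, for every $m$ we give an explicit set of spacings for which the theorem holds in $\Z^m$ with any number of colors, but fails in $\Z^{m+1}$ with two colors. The two-color refinement adapts the circular-gap method recently used by Leung and Yip in Euclidean Ramsey theory.
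\end{abstract}
\maketitle

\section{Introduction}

For a positive integer $M$, put $[M]=\{0,1,\ldots,M-1\}$. Given a finite set $F\subseteq\Z^m$, we call $x+dF$ a copy of $F$ with spacing $d$. We say that $D\subseteq\N$ is \emph{large in dimension $m$} if, for every finite $F\subseteq\Z^m$, every finite coloring of $\Z^m$ contains a monochromatic copy of $F$ with spacing in $D$. Largeness in dimension $m+1$ implies largeness in dimension $m$. The theorems of van der Waerden and Gallai say that $\N$ is large in every dimension.

Sets that are large in dimension one were introduced by Brown, Graham, and Landman~\cite{BGL}, who called them simply \emph{large}. Examples include the set of finite sums of an infinite sequence, by Furstenberg and Weiss~\cite{FW}, and the set of perfect squares, by Bergelson and Leibman~\cite{BL}. Both examples are large in every dimension. Until recently, the known obstructions to largeness came from polynomials and generalized polynomials modulo one. Alweiss~\cite{Alweiss} found an obstruction of a new kind; see also Green~\cite{Green}. Alweiss and Farhangi~\cite{AF} then disproved the conjecture from~\cite{BGL} that largeness can be tested with two colors.

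In dynamics, large sets are known as \emph{sets of multiple recurrence}. Host, Kra, and Maass~\cite[Section~2.3]{HKM} call $D$ a \emph{set of $\ell$-simultaneous recurrence} if the following holds. Whenever commuting homeomorphisms $T_1,\ldots,T_\ell$ of a compact metric space generate a minimal action, and $U$ is a nonempty open set, there is $d\in D$ with
\begin{equation}\label{eq:return}
 U\cap T_1^{-d}U\cap\cdots\cap T_\ell^{-d}U\ne\emptyset.
\end{equation}
A \emph{set of simultaneous recurrence} has this property for every $\ell$, and multiple recurrence is the special case $T_i=T^i$. They asked whether some set of multiple recurrence fails to be a set of simultaneous recurrence. To our knowledge, this question has remained open. Related questions for measure-preserving systems appear in~\cite{Fra}.

We answer it, and we prove a refinement (Theorem~\ref{thm:grid}) with a criterion from Euclidean Ramsey theory. Following Erd\H{o}s et al.~\cite{EGMRSS} and Currier, Moore, and Yip~\cite{CMY}, Leung and Yip~\cite{LY} color a point according to its squared norm modulo an integer. On a progression, the squared norm has a fixed leading coefficient and uncontrolled lower-order terms. They reduce the coloring problem to bounding the largest circular gap of such a sequence, uniformly in the lower-order terms, and they use the stability of this gap under small perturbations. We apply the same principle to grids. The leading term becomes $k_1\cdots k_n$, and the lower-order terms become arbitrary functions of $n-1$ variables. To control the leading term, we borrow from Alweiss~\cite{Alweiss} the device of summing over infinitely many scales, only one of which contributes. The main new point is that our lower-order terms are flexible enough to cancel the leading term in every dimension below $n$.

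Our first theorem settles the question of Host, Kra, and Maass.

\begin{theorem}\label{thm:main}
There is a set of multiple recurrence that is not a set of $3$-simultaneous recurrence. More precisely, there are a large set $D$ and a finite coloring of $\Z^2$ with no monochromatic square
\[
 \{(x,y),\,(x+d,y),\,(x,y+d),\,(x+d,y+d)\},\qquad d\in D.
\]
\end{theorem}

The same separation occurs between any two consecutive dimensions.

\begin{theorem}\label{thm:cube}
For every $m\ge1$, there are a set $D$ that is large in dimension $m$ and a coloring of $\Z^{m+1}$ with $4^{m+4}$ colors that contains no monochromatic copy of $\{0,1\}^{m+1}$ with spacing in $D$.
\end{theorem}

If the cube is replaced by a larger grid, then two colors suffice. In fact, we can make every grid contain all of the colors.

\begin{theorem}\label{thm:grid}
For all $m\ge1$ and $r\ge2$, there are a set $D$ that is large in dimension $m$, an integer $M$, and an $r$-coloring of $\Z^{m+1}$ in which every copy of $[M]^{m+1}$ with spacing in $D$ receives all $r$ colors.
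\end{theorem}

In Section~\ref{sec:framework} we define the sets $D$ and develop the circular-gap criterion for grids. Section~\ref{sec:results} deduces the theorems. One algebraic lemma is needed along the way, and its proof occupies Section~\ref{sec:algebra}.

\section{A general framework}\label{sec:framework}

Fix an integer $n\ge2$; in the applications, $n=m+1$. Write $\|t\|$ for the distance from $t\in\R$ to the nearest integer, and put $e(t)=\exp(2\pi\mathrm{i}t)$. Define
\[
 Q(s)=1!\,2!\cdots s!,\qquad q_{i,j}=Q\bigl(n(j-1)+i\bigr)\qquad(1\le i\le n,\ j\ge1).
\]
We think of $q_{1,j},\ldots,q_{n,j}$ as the $j$th block of scales. For $d\in\Z$, let
\[
 w_j(d)=\min_{1\le i\le n}\left\|\frac d{q_{i,j}}\right\|,\qquad w(d)=\sum_{j\ge1}w_j(d).
\]
Given a rational $\delta\in(0,1)$ and a real $\eps>0$, let $D(\delta,\eps)$ be the set of positive integers $d$ for which some index $j_0$ satisfies
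\begin{equation}\label{eq:D}
 \left\|\frac d{q_{i,j_0}}-\delta\right\|<\eps\quad(1\le i\le n)
 \qquad\text{and}\qquad
 \sum_{j\ne j_0}w_j(d)<\eps.
\end{equation}
Thus in one block all $n$ ratios are close to $\delta$ modulo one. In every other block, one ratio is close to zero and the others are unrestricted.

\subsection{The coloring criterion}

Let $\psi\colon\R\to\mathbb C$ satisfy $\psi(0)=0$, $|\psi|\le1$, and $|\psi(s)-\psi(t)|\le L\|s-t\|$ for all $s,t$. The role of the squared norm will be played by the absolutely convergent series
\[
 \Phi_\psi(x)=\sum_{j\ge1}\prod_{i=1}^n\psi\left(\frac{x_i}{q_{i,j}}\right)\qquad(x\in\Z^n).
\]
A function of $k=(k_1,\ldots,k_n)$ is \emph{of lower order} if it can be written as $h_1+\cdots+h_n$, where $h_i$ does not depend on $k_i$. The next lemma describes $\Phi_\psi$ on a grid.

\begin{lemma}\label{lem:expansion}
Let $x\in\Z^n$, $d\in D(\delta,\eps)$, and $M\ge2$. There are $t_1,\ldots,t_n\in\R$ and a function $h$ of lower order such that
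\[
 \left|\Phi_\psi(x+dk)-\prod_{i=1}^n\psi(t_i+k_i\delta)-h(k)\right|\le(n+1)LM\eps
 \qquad(k\in[M]^n).
\]
If $\psi$ is real-valued, then so is $h$.
\end{lemma}

\begin{proof}
Take $j_0$ as in \eqref{eq:D}, and put $t_i=x_i/q_{i,j_0}$. In the term $j=j_0$ of $\Phi_\psi(x+dk)$, replace each factor by $\psi(t_i+k_i\delta)$. This changes the term by at most $nLM\eps$.

For $j\ne j_0$, choose an index $i=i(j)$ attaining the minimum that defines $w_j(d)$. In the $j$th term, replace the factor $\psi((x_i+dk_i)/q_{i,j})$ by $\psi(x_i/q_{i,j})$. The term changes by at most $LMw_j(d)$, and it no longer depends on $k_{i(j)}$. Let $h$ be the sum of these modified terms. Grouping them by the value of $i(j)$ shows that $h$ is of lower order. By \eqref{eq:D}, the changes for $j\ne j_0$ total at most $LM\eps$.
\end{proof}

For a nonempty finite set $A\subseteq\R/\Z$, let $\gap(A)$ be the greatest length of an open arc disjoint from $A$. For an integer $p\ge2$ and $u>0$, define
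\begin{equation}\label{eq:G}
 G_p(u)=\sup_h\,\gap\bigl\{uk_1\cdots k_n+h(k)\bmod1:k\in[p]^n\bigr\},
\end{equation}
where $h$ ranges over the real functions of lower order. This is the analogue for grids of the circular-gap function in~\cite{LY}.

Now take $\psi(t)=\|t\|$, so that $L=1$, and put $\lambda=u(2p)^n$. Given $r\ge2$, assign to $x\in\Z^n$ the color
\begin{equation}\label{eq:color}
 \lfloor r\lambda\Phi_\psi(x)\rfloor\bmod r.
\end{equation}

\begin{lemma}\label{lem:criterion}
Let $\delta=1/(2p)$, and suppose that
\begin{equation}\label{eq:criterion}
 G_p(u)+6(n+1)p\lambda\eps<\frac1r.
\end{equation}
Then every copy of $[3p]^n$ with spacing in $D(\delta,\eps)$ receives all $r$ colors under \eqref{eq:color}.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:expansion} to the grid $x+d[3p]^n$. For each $i$, choose $k_i^*\in[2p]$ such that the fractional part $\tau_i$ of $t_i+k_i^*\delta$ lies in $[0,\delta)$. If $k\in[p]^n$, then $k^*+k\in[3p]^n$ and $0\le\tau_i+k_i\delta<1/2$. Hence
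\[
 \lambda\prod_{i=1}^n\psi\bigl(t_i+(k_i^*+k_i)\delta\bigr)=\lambda\prod_{i=1}^n(\tau_i+k_i\delta),
\]
which is $uk_1\cdots k_n$ plus a function of lower order.

Consequently, the numbers $\lambda\Phi_\psi(x+d(k^*+k))$, for $k\in[p]^n$, arise from one of the sets in \eqref{eq:G} by moving each point a distance of at most $3(n+1)p\lambda\eps$. Such a perturbation increases the largest gap by at most twice this distance. By \eqref{eq:criterion}, their largest gap modulo one is less than $1/r$. They therefore meet each arc $[s/r,(s+1)/r)$, and these arcs correspond to the $r$ colors.
\end{proof}

\begin{remark}
When $n=2$, we have $\Phi_\psi(x,y)=\langle\mathbf a(x),\mathbf b(y)\rangle$, where $\mathbf a(x)=(\|x/q_{1,j}\|)_j$ and $\mathbf b(y)=(\|y/q_{2,j}\|)_j$ lie in $\ell^2$. So $2\Phi_\psi(x,y)$ is the squared norm of $\mathbf a(x)+\mathbf b(y)$, up to terms of lower order. In this sense, \eqref{eq:color} is a spherical coloring of Hilbert space pulled back to $\Z^2$.
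\end{remark}

\subsection{Bounding the circular-gap function}

The following estimate shows that \eqref{eq:criterion} can be satisfied for every $r$. It rests on the repeated Cauchy--Schwarz argument of Babai, Nisan, and Szegedy~\cite{BNS}.

\begin{lemma}\label{lem:gap}
As $p\to\infty$ through the primes, $G_p(1/p)\to0$.
\end{lemma}

\begin{proof}
Let $h=h_1+\cdots+h_n$ be real and of lower order, and put $y_k=k_1\cdots k_n/p+h(k)$. All averages below are over $[p]^n$. Let $t$ be an integer with $0<|t|<p$. Apply the Cauchy--Schwarz inequality once for each $i$, duplicating the variable $k_i$ and discarding the factors that come from $h_i$. This gives
\[
 \bigl|\mathbb E_k\,e(ty_k)\bigr|^{2^n}
 \le\mathbb E_{k,k'}\,e\left(\frac tp\prod_{i=1}^n(k_i-k_i')\right)\le\frac{n-1}p.
\]
For the last step, note that the average over $k_n,k_n'$ vanishes unless $k_i=k_i'$ for some $i<n$.

Given $\eta>0$, fix an integer $H>2/\eta^2$. The Fej\'er kernel
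\[
 K(y)=\sum_{|t|<H}\left(1-\frac{|t|}H\right)e(ty)
\]
satisfies $K(y)\le1/(4H\|y\|^2)$. Suppose that the points $y_k$ miss an open arc of length $\eta$ with midpoint $z$. For $p>H$, we obtain
\[
 1-H\left(\frac{n-1}p\right)^{2^{-n}}\le\mathbb E_k\,K(y_k-z)\le\frac1{H\eta^2}<\frac12.
\]
This is false once $p$ is large in terms of $n$ and $\eta$, regardless of $h$.
\end{proof}

\subsection{Choosing the spacings}

To prove that $D(\delta,\eps)$ is large, we will build its elements one block at a time. Put $V=\Q^n$, and let $Z\subseteq V$ consist of the vectors with at least one integer coordinate. For $b\in V$ and positive integers $j,t$, define
\[
 \iota_j(b)=\sum_{i=1}^nb_iq_{i,j},\qquad
 B_t=\left\{d\in\Z:t!\mid d,\ w(d)<\frac1t\right\}.
\]
For fixed $b$, the number $\iota_j(b)$ is an integer when $j$ is large. Write $b^*=(\delta,\ldots,\delta)$.

\begin{lemma}\label{lem:spacings}
Let $t\ge1$.
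\begin{enumerate}
\item For every $d\in B_t$, there is $t'$ such that $d+B_{t'}\subseteq B_t$.
\item If $b\in Z$, then $\iota_j(b)\in B_t$ for all large $j$.
\item If $d\in\Z$ and $w(d)<\eps$, then $d+\iota_j(b^*)\in D(\delta,\eps)$ for all large $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $d'$ is divisible by $q_{n,J}$, then $w_j(d+d')=w_j(d)$ for $j\le J$. For $j>J$, we have $w_j(d+d')\le w_j(d')+|d|/q_{1,j}$. Thus
\[
 w(d+d')\le w(d)+w(d')+\sum_{j>J}\frac{|d|}{q_{1,j}}.
\]
Part (1) follows by taking first $J$ and then $t'$ sufficiently large.

Next fix $b\in V$. Since $Q(s)/Q(s-1)=s!$, the number $\iota_j(b)$ is an integer multiple of $q_{n,j-1}$ for all large $j$. For the same reason, as $j\to\infty$,
\[
 \left\|\frac{\iota_j(b)}{q_{i,j}}-b_i\right\|\to0\quad(1\le i\le n),
 \qquad
 \sum_{j'>j}\frac{|\iota_j(b)|}{q_{1,j'}}\to0.
\]
Hence $w(\iota_j(b))\to\min_i\|b_i\|$, which proves (2).

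For (3), take $j_0=j$ in \eqref{eq:D}. When $j$ is large, the blocks before $j$ contribute at most $w(d)$ to the sum, and the later blocks contribute $o(1)$. Each ratio in block $j$ is $\delta+o(1)$ modulo one. Finally, $d+\iota_j(b^*)$ is positive for large $j$.
\end{proof}

For $v\in\Q^m$ and $b\in V$, write $v\otimes b=(v_1b,\ldots,v_mb)\in V^m$. The next lemma will let us cancel the block $b^*$ using blocks from $Z$. Its proof, given in Section~\ref{sec:algebra}, is the only place where the dimension $m$ has to be smaller than $n$.

\begin{lemma}\label{lem:generation}
Let $m<n$, let $F\subseteq\Q^m$ be finite and nonempty, and let $g$ be any map from $V^m$ to a group $\cG$. Put
\[
 \ell(a,b)=\bigl(g(a+v\otimes b)\bigr)_{v\in F}\in\cG^F\qquad(a\in V^m,\ b\in V).
\]
Then every $\ell(a,b)$ belongs to the subgroup of $\cG^F$ generated by the elements $\ell(a',b')$ with $a'\in V^m$ and $b'\in Z$.
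\end{lemma}

\section{Proof of the main results}\label{sec:results}

We begin with the positive statement, which is common to all three theorems. The colorings are then supplied by Section~\ref{sec:framework}.

\subsection{Largeness below dimension \texorpdfstring{$n$}{n}}

We work in the setting of the algebraic proof of van der Waerden's theorem by Bergelson, Furstenberg, Hindman, and Katznelson~\cite{BFHK}. The facts we need can be found in~\cite[Chapters~1--4]{HS}. Addition on $\Z^m$ extends to an associative operation on the Stone--\v Cech compactification $\beta\Z^m$. We write this operation multiplicatively, since it is not commutative. It has the following properties.
\begin{itemize}
\item The map $y\mapsto yz$ is continuous for every $z\in\beta\Z^m$, and the map $z\mapsto yz$ is continuous for every $y\in\Z^m$.
\item Every nonempty compact subsemigroup of a finite power of $\beta\Z^m$ contains an idempotent.
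\item There is an idempotent $\theta$ such that $\cG=\theta(\beta\Z^m)\theta$ is a group with identity $\theta$.
\end{itemize}

\begin{proposition}\label{prop:large}
For every rational $\delta\in(0,1)$ and every $\eps>0$, the set $D=D(\delta,\eps)$ is large in dimension $m=n-1$.
\end{proposition}

\begin{proof}
Fix a nonempty finite set $F\subseteq\Z^m$, and put $\bt=(\theta)_{v\in F}$. For $B\subseteq\Z$, let $E(B)$ be the closure in $(\beta\Z^m)^F$ of the set of tuples
\[
 (x+dv)_{v\in F},\qquad x\in\Z^m,\ d\in B.
\]
In particular, $\bt\in E(\{0\})$. It suffices to prove that $\bt\in E(D)$. Indeed, in any finite coloring some color class $C$ has $\theta$ in its closure $\overline C$. The set $\overline C$ is open and meets $\Z^m$ exactly in $C$. So if $\bt\in E(D)$, then $C$ contains a copy of $F$ with spacing in $D$.

We will use the following rule, for $B,B'\subseteq\Z$ and $z\in(\beta\Z^m)^F$:
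\begin{equation}\label{eq:rule}
 \text{if $z\in E(B'-d)$ for every $d\in B$, then $E(B)z\subseteq E(B')$.}
\end{equation}
To verify it, let $y=(x+dv)_{v\in F}$ with $d\in B$. Left multiplication by $y$ is continuous, so $yz\in E(B')$. The rule now follows from the continuity of right multiplication by $z$.

Let $E_0=\bigcap_{t\ge1}E(B_t)$. This compact set contains $\bt$, because $0\in B_t$. By Lemma~\ref{lem:spacings}(1) and \eqref{eq:rule}, it is a semigroup.

We claim that $E_0\cap\cG^F$ is a subgroup of $\cG^F$. Only inverses need to be checked. If $y\in E_0\cap\cG^F$, then the compact semigroup $E_0y$ contains an idempotent $zy$ with $z\in E_0$. Since $y\bt=y$, the element $\bt zy$ is an idempotent of the group $\cG^F$, and so it equals $\bt$. Since also $\bt y=y$, the inverse of $y$ is $\bt z\bt\in E_0$. This proves the claim.

Fix a nonprincipal ultrafilter $\omega$ on $\N$. For $a=(a_1,\ldots,a_m)\in V^m$, the vector $\iota_j(a)=(\iota_j(a_1),\ldots,\iota_j(a_m))$ lies in $\Z^m$ for all large $j$. We may therefore define
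\[
 s(a)=\lim_{j\to\omega}\iota_j(a)\in\beta\Z^m,\qquad g(a)=\theta s(a)\theta\in\cG.
\]
Put $\sigma(a,b)=(s(a+v\otimes b))_{v\in F}$. In the notation of Lemma~\ref{lem:generation}, $\ell(a,b)=\bt\sigma(a,b)\bt$. Since $\iota_j(a+v\otimes b)=\iota_j(a)+\iota_j(b)v$, we have
\begin{equation}\label{eq:sigma}
 \sigma(a,b)\in E(B)\quad\text{whenever $\iota_j(b)\in B$ for all large $j$.}
\end{equation}

If $b\in Z$, then $\sigma(a,b)\in E_0$ by \eqref{eq:sigma} and Lemma~\ref{lem:spacings}(2). Hence $\ell(a,b)$ lies in the group $E_0\cap\cG^F$. By Lemma~\ref{lem:generation}, this group also contains $\ell(0,b^*)$. Let $y\in E_0\cap\cG^F$ be its inverse, so that
\[
 \bt=y\,\ell(0,b^*)=y\,\sigma(0,b^*)\,\bt.
\]
Choose $t\ge1/\eps$. By Lemma~\ref{lem:spacings}(3) and \eqref{eq:sigma}, we have $\sigma(0,b^*)\in E(D-d)$ for every $d\in B_t$. As $y\in E(B_t)$, the rule \eqref{eq:rule} gives $y\,\sigma(0,b^*)\in E(D)$. The same rule with $z=\bt$ and $B=B'=D$ gives $E(D)\bt\subseteq E(D)$. Therefore $\bt\in E(D)$.
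\end{proof}

\subsection{Grids containing every color}

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
Let $n=m+1$. By Lemma~\ref{lem:gap}, there is a prime $p$ with $G_p(1/p)<1/r$. Put $u=1/p$ and $\delta=1/(2p)$, and choose $\eps>0$ small enough for \eqref{eq:criterion} to hold. The set $D(\delta,\eps)$ is large in dimension $m$ by Proposition~\ref{prop:large}. By Lemma~\ref{lem:criterion}, the coloring \eqref{eq:color} has the required property with $M=3p$.
\end{proof}

\subsection{Cubes and squares}

For cubes we use a complex-valued $\psi$, as Alweiss~\cite{Alweiss} did for three-term progressions.

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
Let $n=m+1$, and put $D=D(1/2,\eps)$, where $\eps=1/(2^{n+2}(n+1)\pi)$. This set is large in dimension $m$ by Proposition~\ref{prop:large}. Take $\psi(t)=(e(t)-1)/2$, for which $L=\pi$. For $x\in\Z^n$ and $d\in D$, consider
\[
 S=\sum_{k\in\{0,1\}^n}(-1)^{k_1+\cdots+k_n}\Phi_\psi(x+dk).
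\]
Apply Lemma~\ref{lem:expansion} with $M=2$. The alternating sum of a function of lower order is zero, and the product term contributes
\[
 \prod_{i=1}^n\bigl(\psi(t_i)-\psi(t_i+1/2)\bigr)=\prod_{i=1}^ne(t_i).
\]
The $2^n$ errors total at most $2^{n+1}(n+1)\pi\eps=1/2$. Thus
\begin{equation}\label{eq:S}
 \frac12\le|S|\le\frac32.
\end{equation}

Color $x$ by the pair of residues
\[
 \bigl(\lfloor2^{n+2}\operatorname{Re}\Phi_\psi(x)\rfloor,\ \lfloor2^{n+2}\operatorname{Im}\Phi_\psi(x)\rfloor\bigr)\pmod{2^{n+3}}.
\]
This uses at most $4^{n+3}=4^{m+4}$ colors. Suppose that $x+d\{0,1\}^n$ is monochromatic. In each coordinate, the alternating sum of the integer parts is then divisible by $2^{n+3}$, while that of the fractional parts has absolute value less than $2^{n-1}$. So $\operatorname{Re}S$ and $\operatorname{Im}S$ are each within $1/8$ of an even integer. The upper bound in \eqref{eq:S} forces both integers to be zero. Then $|S|\le\sqrt2/8$, contrary to the lower bound.
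\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The combinatorial statement is the case $m=1$ of Theorem~\ref{thm:cube}. We pass to recurrence in the usual way.

Let $T$ be a minimal homeomorphism of a compact metric space $X$, let $U\subseteq X$ be open and nonempty, and fix $z\in X$. Finitely many sets $T^{-s}U$ cover $X$. Color $x\in\Z$ by one of these indices $s$ for which $T^{x+s}z\in U$. A monochromatic copy of $[\ell+1]$ with spacing $d\in D$ gives \eqref{eq:return} with $T_i=T^i$. Hence $D$ is a set of multiple recurrence.

Now let $c$ be the coloring of $\Z^2$, and let $T_1,T_2$ be the two coordinate shifts on the space of colorings. Choose a minimal subsystem $X$ of the orbit closure of $c$. No coloring in $X$ contains a monochromatic square with side in $D$. Let $U$ be a nonempty subset of $X$ obtained by prescribing the color of the origin. Then $U$ is open, and \eqref{eq:return} fails for $T_1$, $T_2$, and $T_3=T_1T_2$ for every $d\in D$.
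\end{proof}

Our example uses three transformations, and we do not decide whether two would suffice for a set of multiple recurrence. Proposition~\ref{prop:large} concerns colorings only. We make no claim about the corresponding statement for sets of positive density.

\section{Proof of the algebraic lemma}\label{sec:algebra}

It remains to prove Lemma~\ref{lem:generation}. We first establish a vanishing result for functions with values in an abelian group. A commutator argument then reduces the lemma to this result.

\subsection{The abelian case}

Let $A$ be an abelian group. For a function $P\colon\Q^2\to A$, write $\Delta_hP(y)=P(y+h)-P(y)$.

\begin{lemma}\label{lem:poly}
Suppose that, for some $s\ge0$, all $(s+1)$-fold differences of $P\colon\Q^2\to A$ vanish identically. If $P$ vanishes on $(\Z\times\Q)\cup(\Q\times\Z)$, then $P=0$.
\end{lemma}

\begin{proof}
We induct on $s$. If $s=0$, then $P$ is constant and $P(0)=0$. If $s\ge1$, then
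\[
 \mu(h_1,\ldots,h_s)=\Delta_{h_1}\cdots\Delta_{h_s}P(y)
\]
is independent of $y$, symmetric, and additive in each variable. By induction, it suffices to show that $\mu=0$. By additivity, we may assume that each $h_i$ lies on a coordinate axis.

If all of them lie on the first axis, then taking $y=0$ expresses $\mu$ in terms of values of $P$ on $\Q\times\{0\}$, so it is zero. Otherwise, say that $h_1$ lies on the second axis. For $i>1$ and a positive integer $q$, additivity lets us replace $(h_1,h_i)$ by $(h_1/q,qh_i)$ without changing $\mu$. We may therefore assume that every $h_i$ has an integer first coordinate. Taking $y=0$ now involves only values of $P$ on $\Z\times\Q$, and again $\mu=0$.
\end{proof}

For a function $\chi\colon V^m\times V\to A$, and for $v\in\Q^m$ and $h\in V$, define
\begin{align*}
 \partial_{v,h}\chi(a,b)&=\chi(a-v\otimes h,\,b+h)-\chi(a,b),\\
 \nabla_{v,h}\chi(a,b)&=\chi(a+v\otimes h,\,b)-\chi(a,b).
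\end{align*}
All these operators commute with one another.

\begin{lemma}\label{lem:abelian}
Let $m<n$, and let $F\subseteq\Q^m$ be finite and nonempty. Suppose that $\chi\colon V^m\times V\to A$ satisfies
\begin{enumerate}
\item $\chi(a,b)=0$ whenever $b\in Z$;
\item $\bigl(\prod_{v\in F}\partial_{v,h_v}\bigr)\chi=0$ for every choice of vectors $h_v\in V$.
\end{enumerate}
Then $\chi=0$.
\end{lemma}

\begin{proof}
Let $\mathbf e_1,\ldots,\mathbf e_n$ be the standard basis of $V$. For each $i$, the set
\[
 U_i(\chi)=\{u\in\Q^m:\nabla_{u,t\mathbf e_i}\chi=0\text{ for all }t\in\Q\}
\]
is a subspace of $\Q^m$. Suppose that the lemma fails, and choose a nonzero $\chi$ satisfying (1) and (2) for which $\sum_i\dim U_i(\chi)$ is maximal.

Put $U=\bigcap_{i=1}^nU_i(\chi)$. Starting from $\Q^m$ and lowering the dimension at each step, we find $I\subseteq\{1,\ldots,n\}$ with
\begin{equation}\label{eq:I}
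 \bigcap_{i\in I}U_i(\chi)=U,\qquad |I|\le m-\dim U.
\end{equation}
Here an empty intersection means $\Q^m$. Let $W$ be the span of the $\mathbf e_i$ with $i\in I$, and partition $F$ into classes modulo $U$.

We first claim that, for every class $C$,
\begin{equation}\label{eq:class}
 \Bigl(\prod_{v\in F\setminus C}\partial_{v,h_v}\Bigr)\chi=0
 \qquad\text{whenever all }h_v\in W.
\end{equation}
Denote the left-hand side by $\varphi$. Translation by $W$ does not change the coordinates outside $I$. By (1), therefore, $\varphi(a,b)=0$ whenever $b_i\in\Z$ for some $i\notin I$.

Fix $v_0\in C$. The function $\varphi$ and all its differences are invariant under $a\mapsto a+u\otimes h$, for $u\in U$ and $h\in V$. On such functions, $\partial_{v,h}=\partial_{v_0,h}$ for every $v\in C$. It follows from (2) that, for fixed $a$, all $|C|$-fold differences of
\[
 P(b)=\varphi(a-v_0\otimes b,\,b)
\]
vanish. There are two cases.
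\begin{itemize}
\item If $U=\{0\}$, then $|C|=1$ and $P$ is constant. Since $|I|\le m<n$, we have $P(0)=0$, so $P=0$.
\item If $U\ne\{0\}$, then $|I|\le n-2$ by \eqref{eq:I}. Choose two indices outside $I$, fix the remaining coordinates of $b$, and apply Lemma~\ref{lem:poly} in the two chosen coordinates. Again $P=0$.
\end{itemize}
As $a$ was arbitrary, this proves \eqref{eq:class}.

Next, $1+\partial_{v,h}$ is a translation operator, and
\[
 \nabla_{v-v',h}=(1+\partial_{v,h})^{-1}(\partial_{v',h}-\partial_{v,h}).
\]
Multiply these identities over all ordered pairs $(v,v')$ of points of $F$ in different classes, with arbitrary vectors $h=h_{v,v'}\in W$, and expand. For each such pair, every term of the expansion contains a factor $\partial$ indexed by $v$ or by $v'$. The points of $F$ that index no factor of a given term must therefore lie in a single class. By \eqref{eq:class}, every term annihilates $\chi$. Hence
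\begin{equation}\label{eq:product}
 \Bigl(\prod_{(v,v')}\nabla_{v-v',h_{v,v'}}\Bigr)\chi=0.
\end{equation}
If there is only one class, then \eqref{eq:class} already says that $\chi=0$.

On the other hand, let $\chi'$ be any nonzero function obtained from $\chi$ by applying operators $\nabla$. It satisfies (1) and (2), and $U_i(\chi')\supseteq U_i(\chi)$ for every $i$. By maximality, these inclusions are equalities. If $v-v'\notin U$, then \eqref{eq:I} provides $i\in I$ and $t\in\Q$ such that $\nabla_{v-v',t\mathbf e_i}\chi'\ne0$. We can thus choose the vectors $h_{v,v'}\in W$ one after another so that the left-hand side of \eqref{eq:product} is nonzero. This contradiction proves the lemma.
\end{proof}

\subsection{Reduction to the abelian case}

The commutator step below is a version of a standard argument for subgroups of direct products.

\begin{proof}[Proof of Lemma~\ref{lem:generation}]
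We induct on $|F|$, treating all $m<n$ and all maps $g$ together. If $F=\{v\}$, then $\ell(a,b)=\ell(a+v\otimes b,0)$, and $0\in Z$. Assume that $|F|\ge2$.

We start with a normalization. Fix $(a,b)$ and $v_0\in F$, and put $a_0=a+v_0\otimes b$. Let $Y$ be the span of $F'=F-v_0$. Define $g'(y)=g(a_0+y)g(a_0)^{-1}$ for $y\in Y\otimes V\cong V^{\dim Y}$. The tuples associated with $F'$ and $g'$ are
\[
 \ell'(y,b')=\ell(a_0+y-v_0\otimes b',\,b')\,\ell(a_0,0)^{-1}.
\]
In particular, $\ell(a,b)=\ell'(0,b)\,\ell(a_0,0)$, so the assertion for $F'$ and $g'$ implies the assertion for $\ell(a,b)$. We may therefore assume that $0\in F$, that $F$ spans $\Q^m$, and that $g(0)=1$. We may also assume that the values of $g$ generate $\cG$.

Let $\Gamma$ be the group generated by all the $\ell(a,b)$, and let $\Gamma_0$ be the subgroup generated by those with $b\in Z$. We must show that $\Gamma_0=\Gamma$. Taking $b=0$ shows that $\Gamma_0$ contains every constant tuple. The induction hypothesis for $F\setminus\{v\}$ gives the following, for each $v\in F$:
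\begin{equation}\label{eq:induction}
 \text{every element of $\Gamma$ agrees, outside the coordinate $v$, with an element of $\Gamma_0$.}
\end{equation}
Let $N$ consist of the elements of $\Gamma$ that are trivial outside the coordinate $0$, and put $N_0=N\cap\Gamma_0$. We identify $N$ and $N_0$ with their projections to that coordinate. Conjugation by constant tuples shows that both are normal subgroups of $\cG$, and hence of $\Gamma$. By \eqref{eq:induction} with $v=0$, we have $\Gamma=\Gamma_0N$.

We claim that $\cG$ centralizes $N/N_0$. Let $\kappa\in N$, $v\in F\setminus\{0\}$, $a\in V^m$, and $b\in Z$. By \eqref{eq:induction}, some $\gamma\in\Gamma_0$ agrees with $\kappa$ outside $v$. The element
\[
 \gamma'=\ell(a,b)\,\ell(a+v\otimes b,0)^{-1}\in\Gamma_0
\]
is trivial at $v$, and its coordinate at $0$ is $\tau=g(a)g(a+v\otimes b)^{-1}$. The commutator $[\gamma,\gamma']\in\Gamma_0$ is then trivial outside $0$, where it equals $[\kappa,\tau]$. Thus $[\kappa,\tau]\in N_0$ for every $\kappa\in N$.

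It follows that $g(a)$ centralizes $N/N_0$ if and only if $g(a+v\otimes b)$ does. Since $F$ spans $\Q^m$ and $Z$ contains the coordinate axes of $V$, the vectors $v\otimes b$ generate $V^m$ as a group. As $g(0)=1$, every value of $g$ centralizes $N/N_0$. This proves the claim.

Hence $N/N_0$ is central in $\Gamma/N_0$. Since $\Gamma=\Gamma_0N$, the subgroup $\Gamma_0$ is normal in $\Gamma$, and $A=\Gamma/\Gamma_0$ is abelian. Let $\chi(a,b)$ be the image of $\ell(a,b)$ in $A$. Condition (1) of Lemma~\ref{lem:abelian} holds by the definition of $\Gamma_0$.

To check condition (2), define, for a map $f\colon V^m\times V\to\Gamma$,
\[
 \widetilde\partial_{v,h}f(a,b)=f(a-v\otimes h,\,b+h)\,f(a,b)^{-1}.
\]
Suppose that the $v$-coordinate of $f(a,b)$ depends only on $a+v\otimes b$, as it does for $f=\ell$. Every operator $\widetilde\partial_{v',h}$ preserves this property. The operator $\widetilde\partial_{v,h}$ makes that coordinate identically $1$, and further operators leave it so. Applying to $\ell$ one operator $\widetilde\partial_{v,h_v}$ for each $v\in F$ therefore yields the constant map $1$. Passing to $A$ gives condition (2).

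Lemma~\ref{lem:abelian} now shows that $\chi=0$. In other words, every $\ell(a,b)$ lies in $\Gamma_0$.
\end{proof}

\end{document}
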